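# Sharp Bounds on Anomalous Spin Transport in Dilute Dipolar Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations of ¹³C polarization hopping in diamond found a mean-squared displacement (MSD) that grows sublinearly, with exponents $\delta=0.87$ in time and $\gamma=0.56$ in step number. We treat the same $r^{-6}$ hopping model without approximation. We prove that the frequency-dependent diffusion coefficient divided by the concentration $c$ never decreases with $c$. In the dilute limit, this confines the running exponent of the exponentially time-averaged MSD to $5/6\le\bar\delta<1$ at all times, and both ends are sharp. We then prove that the MSD exceeds a Fickian line $6Dt$ by at most a fixed multiple of the squared spin spacing, uniformly in time and as $c\to0$. Subdiffusion in time is therefore transient, and $D/c^{4/3}$ has a positive dilute limit. Finally, the step exponent is $\gamma=1/2$ for $1\ll n\ll c^{-2}$ steps and $\gamma=1$ beyond.

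## I. Introduction

Incoherent hopping between randomly placed sites describes both electronic excitation transfer and nuclear spin diffusion. Dipolar rates fall off as $r^{-6}$, so dilution spreads them over many decades. How far such a network can depart from Fick's law, and for how long, is a basic question in both settings.

Selco, Bengs and Ajoy [1] simulated this walk for ¹³C in diamond at $c=1.1\%$. They fitted the MSD to $t^{0.87}$ in time and $n^{0.56}$ in step number. They traced both laws to strongly coupled clusters and described the subdiffusion as persistent. Fits over a finite window cannot, however, show which exponents are possible or which survive at long times.

Earlier theory is largely perturbative or approximate. The density expansion of Haan and Zwanzig [2] begins with a pair term proportional to $t^{5/6}$. Self-consistent resummations [3], spin-diffusion estimates [4] and numerical work [5] point to eventual diffusion with $D\propto c^{4/3}$. Mode-coupling theory predicts a velocity correlation tail $t^{-5/2}$ [6], which would imply a bounded correction to the MSD.

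Rigorous results cover neighboring models. Brownian limits without a rate are known for broad classes of reversible walks [7,8]. Quantitative corrector bounds are known for nearest-neighbor conductances [9], including degenerate ones [10]. Rates for long jumps are known when the second moment of the jump rates diverges [11]. Step-number subdiffusion caused by very strong bonds was proved for independent nearest-neighbor conductances in Ref. [12]. The dilute dipolar network combines vacancies, infinite range, magic-angle zeros and rates that are unbounded relative to the typical rate as $c\to0$.

Here we derive bounds for this network that hold at all times. The starting point is an inequality that compares two concentrations at finite frequency. Combined with scale invariance, it turns the short-time exponent $5/6$ into a nonperturbative lower bound. A corrector estimate, uniform in the dilution, then gives the exact rate of return to Fick's law and the step exponent. To our knowledge these results are new.

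## II. Microscopic model and stochastic framework

### A. Dipolar hopping model

Each site $\mathbf x_i$ of the diamond lattice carries a spin ($\eta_i=1$) independently with probability $c<1$. As in Ref. [1], the field is along [100], there are no paramagnetic impurities, and

$$W_{ij}=C_6\,\frac{P_2(\cos\theta_{ij})^2}{r_{ij}^6},\qquad \lambda_i=\sum_{j\ne i}W_{ij}.\tag{1}$$

Sums run over spins unless stated otherwise. The spin density $\rho$ defines a length $\ell=\rho^{-1/3}$ and a time $t_0=\ell^6/C_6$.

The walk $\mathbf X_t$ starts on a spin $0$ at the origin, on either sublattice with equal probability. Brackets average over disorder and trajectories, and $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$. The MSD is $M(t)=\langle|\mathbf X_t|^2\rangle$. Its exponential time average defines the frequency-dependent diffusion coefficient $\mathcal D$:

$$\bar M(\tau)=\frac1\tau\int_0^\infty e^{-t/\tau}M(t)\,dt=6\tau\,\mathcal D(1/\tau).\tag{2}$$

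The running exponents are $\delta=d\ln M/d\ln t$ and $\bar\delta=d\ln\bar M/d\ln\tau$. They coincide for a pure power law.

### B. Variational formulation

A stationary field $u_i$ is a function of the configuration as seen from spin $i$. For a translation-covariant pair function, $\langle\sum_jF_{0j}\rangle=\langle\sum_jF_{j0}\rangle$. We call this the exchange rule. Define

$$(Lu)_i=\sum_jW_{ij}(u_i-u_j),\qquad \Gamma_i(u)=\sum_jW_{ij}|u_i-u_j|^2,\qquad \mathbf b=-L\mathbf x .$$

On square-integrable stationary fields, $L$ is bounded, self-adjoint and nonnegative. Time reversal gives the standard identity [7]

$$M'(t)=\langle\Gamma_0(\mathbf x)\rangle-2\int_0^t\langle\mathbf b\cdot e^{-uL}\mathbf b\rangle\,du .$$

Let $\mu$ be the spectral measure of $\mathbf b$, and let $D=\mathcal D(0^+)$. Let $\nu$ equal $\mu(d\omega)/3\omega$ for $\omega>0$, plus an atom of mass $D$ at zero. Then

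$$M(t)=6\int\frac{1-e^{-\omega t}}{\omega}\,\nu(d\omega),\qquad \mathcal D(s)=\int\frac{s}{s+\omega}\,\nu(d\omega).\tag{3}$$

Both functions are increasing and concave. Completing the square gives

$$3\mathcal D(s)=\min_{\mathbf u\ \text{stationary}}\Big\{\tfrac12\langle\Gamma_0(\mathbf x+\mathbf u)\rangle+s\langle|\mathbf u_0|^2\rangle\Big\}.\tag{4}$$

The minimizer is the corrector $\boldsymbol\chi=(s+L)^{-1}\mathbf b$, which is bounded for fixed $c$ and $s$. By the spectral theorem,

$$3\mathcal D'(s)=\|\boldsymbol\chi_0\|_2^2,\qquad M(t)-6Dt\ \uparrow\ B:=2\lim_{s\to0}\|\boldsymbol\chi_0\|_2^2 .\tag{5}$$

The twofold rotations about the three cube axes through a site preserve both the lattice and the rates. Hence $\boldsymbol\chi_0$ has mean zero on each sublattice.

All proofs below also apply to any three-dimensional Bravais lattice with a continuous, even, nonnegative and nonzero angular factor. There the mean vanishes by inversion. This includes isotropic Förster transfer.

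### C. Geometry of the dilute network

In this subsection, Secs. IV–V and the appendices, we set $\ell=t_0=1$ and fix $c_0<1$. Write $[\mathbf x]=1+|\mathbf x|$, and let $B_R$ be the ball of radius $R\ge1$ about the origin.

The letter $K$ denotes a constant and $Z\ge1$ a random variable with all moments finite. Both $K$ and these moments are bounded uniformly in $c\le c_0$, $s\le1$ and the step number. We abbreviate $\zeta(\mathbf x)=Z[\mathbf x]^\epsilon$. An estimate containing $\epsilon$ or $\zeta$ holds for every $\epsilon>0$, with $K$ and $Z$ depending on $\epsilon$. These symbols may change from line to line.

Join spins closer than $r_0\le1$, chosen so that a site has on average at most $1/2$ other spins within this distance. Let $\mathcal C_i$ be the resulting cluster of spin $i$, with size $N_i$ and centroid $\tilde{\mathbf x}_i$. Appendix A proves five estimates.

**(G1)** The unit ball about $\mathbf x$ holds at most $\zeta(\mathbf x)$ spins, and the ball of radius $\zeta(\mathbf x)$ holds at least one. The quantities $N_i$, $\Gamma_i(\tilde{\mathbf x})$ and $\sum_{j\notin\mathcal C_i}W_{ij}(r_{ij}+N_j)^k$, for fixed $0\le k<3$, are at most $\zeta(\mathbf x_i)$.

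**(G2)** Any two spins $i,j$ have a common neighbor $k$ with $W_{ik},W_{jk}\ge\zeta(\mathbf x_i)^{-1}[r_{ij}]^{-6}$.

**(G3)** For any function $u$ and spins $i,j\in B_R$,

$$(u_i-u_j)^2\le ZR^\epsilon\sum_{k\in B_{ZR}}\Gamma_k(u).$$

If $u$ vanishes at infinity, every set $A$ of spins in $B_R$ satisfies

$$\Big(\sum_{i\in A}|u_i|\Big)^2\le ZR^\epsilon|A|^{5/3}\sum_k\Gamma_k(u).$$

**(G4)** For a stationary field $V\ge0$ and $R\ge1$, there is a random variable $V_*$ with $\langle V_*\rangle=\langle V_0\rangle$ such that $\sum_{i\in B_{rR}}V_i\le Zr^5R^{3+\epsilon}V_*$ for all $r\ge1$.

**(G5)** Suppose the currents $I_{ij}=W_{ij}(u_i-u_j)$ have net outflow at most $q_i$ at each spin of a cluster $\mathcal C$, where $q_i\ge0$. Then, for $y\in\mathcal C$,

$$\sum_j|I_{yj}|\le2\sum_{i\in\mathcal C}\Big(q_i+\sum_{j\notin\mathcal C}|I_{ij}|\Big).$$

## III. A sharp limit on subdiffusion

### A. Concentration dependence

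**Theorem 1.** *At fixed $C_6$, for $0<c'<c<1$ and $z,s>0$,*

$$\frac{\mathcal D_{c'}\big((1-c')z\big)}{c'}\le\frac{\mathcal D_c\big((1-c)z\big)}{c},\tag{6}$$

$$\mathcal D_c(s)\ge\frac c6\sum_{\text{sites }y\ne0}\frac{|\mathbf x_y|^2\,sW_{0y}}{s+2(1-c)W_{0y}}.\tag{7}$$

*Proof.* Put $s=(1-c)z$, $s'=(1-c')z$ and $q=c'/c$. Keep each spin independently with probability $q$, which produces a configuration $\eta'$ of concentration $c'$. Let $\boldsymbol\chi$ be the corrector for $(c,s)$. We use $\mathbf u_i=\mathbb E[\boldsymbol\chi_i\,|\,\eta']$ as a trial field in Eq. (4) for $(c',s')$.

Given that spin $0$ survives, each of its bonds survives with probability $q$. Survival does not bias the original configuration. Jensen's inequality therefore gives

$$\langle\Gamma_0(\mathbf x+\mathbf u)\rangle_{c'}\le q\,\langle\Gamma_0(\mathbf x+\boldsymbol\chi)\rangle_c .$$

For the second term, expand $\boldsymbol\chi_0$ in orthonormal products of the variables $\hat\eta_y=(\eta_y-c)/\sqrt{c(1-c)}$, $y\ne0$. This is the Hoeffding–Efron–Stein decomposition [13]. With $\hat\eta'_y$ defined in the same way,

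$$\mathbb E[\hat\eta_y\,|\,\eta']=\sqrt\vartheta\,\hat\eta'_y,\qquad \vartheta=\frac{c'(1-c)}{c(1-c')}<1 .$$

Conditioning thus multiplies a coefficient of degree $k$ by $\vartheta^{k/2}$. The constant term vanishes by symmetry, so $\|\mathbf u_0\|_2^2\le\vartheta\|\boldsymbol\chi_0\|_2^2$. Since $s'\vartheta=qs$, both terms of Eq. (4) shrink by at least the factor $q$. This proves Eq. (6).

For Eq. (7), let $\mathbf a_{iy}=\mathbb E[\boldsymbol\chi_i\,|\,\eta_i=\eta_y=1]$. The terms of degree one give $\|\boldsymbol\chi_0\|_2^2\ge\frac c{1-c}\sum_y|\mathbf a_{0y}|^2$. By Jensen's inequality and the exchange rule,

$$3\mathcal D_c(s)\ge\frac c2\sum_{\text{sites }y\neq0}\Big[W_{0y}|\mathbf x_y+\mathbf a_{y0}-\mathbf a_{0y}|^2+\frac{s\,(|\mathbf a_{0y}|^2+|\mathbf a_{y0}|^2)}{1-c}\Big].$$

Minimizing each summand gives Eq. (7). ∎

The familiar pair approximation [2,14] is thus a lower bound at every frequency. Also, because $\mathcal D$ increases with $s$, Eq. (6) implies

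$$\mathcal D_{qc}(s)\le q\,\mathcal D_c(s),\qquad 0<q<1.\tag{8}$$

### B. The exponent 5/6

Appendix B shows that $M(t\,t_0)/\ell^2$ converges as $c\to0$ to $m(t)$, the MSD on a Poisson set of unit density. Both running exponents converge as well.

**Theorem 2.** *In the dilute limit,*

$$\tfrac56\le\bar\delta(\tau)<1\qquad\text{for all }\tau>0.\tag{9}$$

*The exponent tends to $5/6$ as $\tau\to0$ and to $1$ as $\tau\to\infty$. Without time averaging,*

$$\frac{m(t_2)}{m(t_1)}\ge\frac34\Big(\frac{t_2}{t_1}\Big)^{5/6}\quad(t_2\ge t_1),\qquad \delta(t)\ge\frac34 .\tag{10}$$

*Proof.* Write $\mathcal D_c(s)=C_6\rho^{4/3}g_c(s/C_6\rho^2)$, and let $g=\lim_{c\to0}g_c$. Equation (8) reads $q^{1/3}g_{qc}(s/q^2)\le g_c(s)$. Letting $c\to0$ shows that $g(s)/s^{1/6}$ is nonincreasing, that is,

$$g(s)-6sg'(s)\ge0.\tag{11}$$

Since $\bar\delta=1-sg'/g$ at $s=1/\tau$, this is the lower bound in Eq. (9).

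In the same limit, the right side of Eq. (7) becomes an integral, which scales as $As^{1/6}$ with $A>0$. Hence $g(s)/s^{1/6}$ has a positive limit as $s\to\infty$, and $g(\sigma s)/g(s)\to\sigma^{1/6}$. Concavity allows differentiation at $\sigma=1$, so $\bar\delta\to5/6$. The long-time limit follows from Theorem 3 below.

Functions of the form (3) are Bernstein functions, a class closed under pointwise limits [15]. Moreover $m(0^+)=\lim_{s\to\infty}6g(s)/s=0$. So $m$ and $g$ also have the form (3). As $g$ is not constant, $g'>0$ and $\bar\delta<1$.

The elementary inequality $1\le(1+x)(1-e^{-x})/x\le4/3$ now gives $\bar m\le m\le\frac43\bar m$. With Eq. (9), this proves the first part of Eq. (10). For the second part we use

$$e^{-x}-\frac34\,\frac{1-e^{-x}}x\ge\frac{2-5x}{2(2+x)^2},\qquad x\ge0 .$$

This is equivalent to $3+7x+\frac{19}4x^2+x^3\ge e^x(3+4x-\frac74x^2)$. The right side expands as $3+7x+\frac{15}4x^2+\frac34x^3$ plus terms with negative coefficients, so the inequality holds. Set $x=\omega t$ and integrate against $\nu$. The result is

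$$m'(t)-\frac{3m(t)}{4t}\ge\frac32\,\big[g-6sg'\big]_{s=2/t}\ge0 .\qquad∎$$

At short times, pairs of size $t^{1/6}$ involve a fraction $t^{1/2}$ of the spins and produce the law $t^{5/6}$. Theorem 2 says that no larger structure, however poorly connected, lowers the averaged exponent further. The value $0.87$ fitted in Ref. [1] lies inside the allowed window.

## IV. Recovery of Fickian transport

**Theorem 3.** *For each $c_0<1$ there is a constant $K$ such that, for all $c\le c_0$ and $t>0$,*

$$0\le M(t)-6Dt\le K\ell^2,\qquad K^{-1}\le\frac{D}{C_6\rho^{4/3}}\le K.\tag{12}$$

*Consequently $0\le1-\delta(t)\le K^2t_0/t$. This rate is exact, since $t[1-\delta(t)]\to B/6D>0$. The ratio $D/C_6\rho^{4/3}$ converges to a positive constant as $c\to0$.*

The main step is the bound

$$\|\chi_0\|_p\le K\qquad\text{for each }p<\infty,\tag{13}$$

for each Cartesian component $\chi$ of the corrector. We follow the strategy of Gloria and Otto [9], which combines a variance inequality, Green-function decay and an energy estimate. To make it uniform in $c$, we collapse clusters to their centroids and control the strong bonds by current conservation.

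### A. Decay of the Green function

In a fixed configuration, let $G\ge0$ be the summable solution of $(s+L)G=\mathbf 1_{\{0\}}$. Put $e_i=\Gamma_i(G)+sG_i^2$. We claim that

$$\sum_i[\mathbf x_i]^{1/3}e_i\le Z.\tag{14}$$

Let $h$ be the $k$th largest value of $G$ in $B_R$, and let $u=\min(G,h)$. Testing the equation with $u$ gives $\sum_i\Gamma_i(u)\le2h$. Applying (G3) to the $k$ spins with the largest values gives $h\le ZR^\epsilon k^{-1/3}$. By (G1), it follows that

$$G_0\le Z,\qquad \sum_{i\in B_R}G_i^2\le ZR^{1+\epsilon}.\tag{15}$$

For bounded $\psi$, testing with $\psi^2G$ gives the identity

$$\tfrac12\sum_i\Gamma_i(\psi G)+s\sum_i\psi_i^2G_i^2=\psi_0^2G_0+\tfrac12\sum_{i,j}W_{ij}(\psi_i-\psi_j)^2G_iG_j .$$

We also have $\psi_i(G_i-G_j)=(\psi_iG_i-\psi_jG_j)-(\psi_i-\psi_j)G_j$. Together these imply

$$\sum_i\psi_i^2e_i\le K\psi_0^2G_0+K\sum_iG_i^2\,\Gamma_i(\psi).$$

Take $\psi_i=[\tilde{\mathbf x}_i]^{1/4}$, truncated at a level that is then sent to infinity. From $|a^{1/4}-b^{1/4}|\le a^{-3/4}|a-b|$ and (G1), we get $\Gamma_i(\psi)\le\zeta(\mathbf x_i)[\mathbf x_i]^{-3/2}$. Summing Eq. (15) over dyadic shells bounds the right side by $Z$. Since $[\mathbf x_i]\le(1+N_i)[\tilde{\mathbf x}_i]$, Eq. (14) follows.

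### B. Response to the removal of one spin

A superscript $(y)$ denotes the configuration with spin $y\ne0$ removed. Let $\nabla_y\chi_0=\chi_0-\chi_0^{(y)}$, and define

$$H=1+\sqrt s\,|\chi_0|+\sup_j\frac{|\chi_j-\chi_0|}{[\mathbf x_j]^{1/20}},\qquad \bar H=\sup_{y\neq0}\frac{H^{(y)}}{[\mathbf x_y]^{1/20}} .$$

Extend $\chi^{(y)}$ to spin $y$ by the value $\chi_0^{(y)}$. Subtract the two corrector equations and pair the result with $G$. With $I_{yj}=W_{yj}(G_y-G_j)$, this gives

$$\nabla_y\chi_0=\sum_jI_{yj}\big(x_j-x_y+\chi_j^{(y)}-\chi_0^{(y)}\big)-sG_y\chi_0^{(y)} .$$

Therefore

$$|\nabla_y\chi_0|\le K\bar H\,[\mathbf x_y]^{1/10}\Big(\sum_j|I_{yj}|\,[r_{yj}]+e_y^{1/2}\Big).$$

For $j\notin\mathcal C_y$, Cauchy–Schwarz and (G1) bound the sum by $\zeta(\mathbf x_y)e_y^{1/2}$. For $j\in\mathcal C_y$, we use $[r_{yj}]\le\zeta(\mathbf x_y)$ and (G5) with $q=\mathbf 1_{\{0\}}$. The currents leaving the cluster are again bounded by Cauchy–Schwarz. Thus

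$$|\nabla_y\chi_0|^2\le\bar H^2\,\zeta(\mathbf x_y)[\mathbf x_y]^{1/5}\Big(\mathbf 1_{0\in\mathcal C_y}+\sum_{i\in\mathcal C_y}e_i\Big).$$

Summing over $y$ and using Eq. (14), we obtain

$$\sum_y|\nabla_y\chi_0|^2\le Z\bar H^2.\tag{16}$$

Now enumerate the lattice sites, and let $\mathcal F_y$ be generated by the occupations up to site $y$. Put $a_y=\eta_y\nabla_y\chi_0$. Since $\chi_0-a_y$ does not depend on $\eta_y$, the martingale differences of $\chi_0$ are

$$\Delta_y=\mathbb E[a_y|\mathcal F_y]-\mathbb E[a_y|\mathcal F_{y-1}].$$

For $1<p<\infty$, the inequalities of Burkholder and Stein [16] state that

$$\Big\|\sum\Delta_y\Big\|_p\le K\Big\|\big(\textstyle\sum\Delta_y^2\big)^{1/2}\Big\|_p,\qquad \Big\|\big(\textstyle\sum\mathbb E[a_y|\mathcal F_y]^2\big)^{1/2}\Big\|_p\le K\Big\|\big(\textstyle\sum a_y^2\big)^{1/2}\Big\|_p .$$

The second holds for any filtration. Because $\chi_0$ has mean zero, Eq. (16) and Hölder's inequality give $\|\chi_0\|_p\le K\|\bar H\|_{p+1/2}$.

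Finally, $\langle\eta_y(H^{(y)})^r\rangle\le\frac c{1-c}\langle H^r\rangle$, and $c\sum_{\text{sites}}[\mathbf x_y]^{-r/20}\le K$ for $r>60$. Bounding the supremum in $\bar H^r$ by a sum, we find

$$\|\chi_0\|_p\le K\|H\|_{p+1/2}\qquad(p\ge60).\tag{17}$$

### C. Closing the estimate

Let $p\ge221$ be odd, and let $\phi=\chi+x-\tilde x$. This field is stationary, with $|\phi_i-\chi_i|\le N_i$. The corrector equation reads $L(\phi+\tilde x)+s\chi=0$.

Multiply by $\phi_0^p$, average, and symmetrize with the exchange rule. The ratio $(a^p-b^p)/(a-b)$ lies between $\frac12$ and $\frac p2$ times $a^{p-1}+b^{p-1}$. Young's inequality then gives

$$\Big\langle\sum_jW_{0j}(\phi_j-\phi_0)^2(\phi_0^{p-1}+\phi_j^{p-1})+s\phi_0^{p+1}\Big\rangle\le K\langle\Gamma_0(\tilde x)\phi_0^{p-1}\rangle+K\langle N_0^{p+1}\rangle .$$

Define $V_i=\sum_jW_{ij}|\phi_j-\phi_i|^{p+1}+s\phi_i^{p+1}$. By Hölder's inequality and (G1),

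$$\langle V_0\rangle\le K(1+\|\chi_0\|_p)^{p-1}.$$

Connect $0$ to $j$ through the common neighbor of (G2), and apply (G4) with $R=1$:

$$|\phi_j-\phi_0|^{p+1}\le Z[\mathbf x_j]^6(V_0+V_j)\le Z[\mathbf x_j]^{11}V_* .$$

Since $11/(p+1)<1/20$ and $s\le1$, it follows that $H\le Z(1+V_*)^{1/(p+1)}$. Equation (17) becomes

$$\|\chi_0\|_p\le K(1+\langle V_0\rangle)^{1/(p+1)}\le K(1+\|\chi_0\|_p)^{(p-1)/(p+1)} .$$

The left side is finite and the final exponent is below one. This proves Eq. (13).

### D. Proof of Theorem 3

Equations (5) and (13) give $0\le M-6Dt\le B\le K$, and also $\mathcal D(s)\le D+Ks$ for $s\le1$.

In Eq. (7), keep only sites with $\cos^2\theta\ge2/3$ at distances between $s^{-1/6}$ and $2s^{-1/6}$. This gives $\mathcal D(s)\ge s^{1/6}/K$ for all $s$ below a fixed threshold. Hence $D\ge s^{1/6}/K-Ks$, which is a positive constant for a small fixed $s$. The trial field $\tilde{\mathbf x}-\mathbf x$ in Eq. (4) gives $D\le\mathcal D(1)\le K$.

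Since $M'\ge6D$, we have $1-\delta=(M-tM')/M\le B/6Dt$. Dominated convergence in Eq. (3) gives $M-tM'\to B$, and $B>0$ because $\mathbf b\ne0$.

Finally, $|D-M(t)/6t|\le K/t$ uniformly in $c$. Letting first $c\to0$ and then $t\to\infty$ shows that $D$ converges in the reduced units. ∎

## V. Geometric trapping and the step exponent

Let $S(n)$ be the MSD after a geometrically distributed number of jumps with mean $n$. This is the step-number analogue of $\bar M$.

**Theorem 4.** *Let $n_*=\min(n,c^{-2})$. For $c\le c_0$, $n\ge1$ and every $\epsilon>0$,*

$$K^{-1}n\,n_*^{-1/2-\epsilon}-K\le S(n)/\ell^2\le Kn\,n_*^{-1/2+\epsilon}.\tag{18}$$

Thus $\gamma=1/2$ for $1\ll n\ll c^{-2}$, and $\gamma=1$ beyond. At natural abundance, $c^{-2}\approx8\times10^3$. A dimer with rate of order $n$ uses up the whole step budget. Such dimers have density $n^{-1/2}$, so the walker meets one after a time of order $n^{1/2}$. The proof makes this precise.

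### A. Reduction to a stopping time

Stop the walk at rate $\lambda_i/n$ while it is on spin $i$, and call the stopping time $T$. The number of jumps before $T$ is geometric with mean $n$ and independent of the sequence of sites. So $S(n)=\langle|\mathbf X_T|^2\rangle$. The mean stopping time from spin $i$ is $u_i$, where $(L+\lambda/n)u=1$.

By Eq. (13) and the spectral theorem, $\boldsymbol\chi$ converges in mean square as $s\to0$, and the limit obeys Eq. (13). Applying (G4) to high powers of the limit gives $|\boldsymbol\chi_i|\le\zeta(\mathbf x_i)$.

The field $\mathbf f=\mathbf x+\boldsymbol\chi$ satisfies $L\mathbf f=0$, and $\langle\Gamma_0(\mathbf f)\rangle=6D$. Moreover $\Gamma_0(\mathbf f)\le Z$, by (G1) for bonds leaving the cluster and by (G5) with $q=0$ for bonds inside it.

Along the walk $\mathbf f$ is a martingale. Its increment up to $T$ has mean square

$$Q=\Big\langle\int_0^T\Gamma_{\mathbf X_t}(\mathbf f)\,dt\Big\rangle=\langle\Gamma_0(\mathbf f)\,u_0\rangle .$$

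This increment differs from $\mathbf X_T$ by at most $Z[\mathbf X_T]^{1/2}\le\frac12|\mathbf X_T|+Z$. Therefore $Q/K-K\le S\le KQ+K$, and it suffices to bound $Q$.

### B. Upper bound

Call spin $j$ fast if $\lambda_j\ge n_*/K_1$. A spin is fast if it has a partner within distance $(K_1/4n_*)^{1/6}$ in the upward cone $\cos^2\theta\ge2/3$. Since $n_*\le c^{-2}$, this distance spans many lattice spacings when $K_1$ is a large constant.

Disjoint cubes of a fixed large size then contain such a pair independently, each with probability at least $n_*^{-1/2}/K$. To see this, look for a partner above the lowest spin in the central part of the cube. So there is a fast spin $j$ within distance $ZR$ of the origin, where $R=n_*^{1/6}$.

Put $V_i=\Gamma_i(u)+\lambda_iu_i^2/n$. Testing the equation for $u$ with $u$ gives $\langle V_0\rangle\le2\langle u_0\rangle$. For this step, first add $s>0$ to the operator so that $u$ is bounded, and remove it at the end by monotone convergence. By (G3) and (G4),

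$$u_0^2\le2u_j^2+2(u_0-u_j)^2\le Z\frac n{n_*}R^\epsilon\sum_{i\in B_{ZR}}V_i\le Z\Lambda V_*,\qquad \Lambda=n\,n_*^{-1/2+\epsilon}.$$

It follows that $\langle u_0^2/Z\rangle\le2\Lambda\langle u_0\rangle\le K\Lambda\langle u_0^2/Z\rangle^{1/2}$. By Cauchy–Schwarz, $Q\le K\langle u_0^2/Z\rangle^{1/2}\le K\Lambda$.

### C. Lower bound

The configuration seen by the unstopped walker is stationary in time. Hence

$$Q\ge t\big[6D-\|\Gamma_0(\mathbf f)\|_2\,P(T\le t)^{1/2}\big].\tag{19}$$

Summing over lattice sites gives $\langle\lambda_0\rangle\le K/c$ and $\langle\min(\lambda_0,n)\rangle\le Kn^{1/2}$. For $n>c^{-2}$, the first bound yields $P(T\le t)\le Kt/cn$.

For $n\le c^{-2}$, the second yields $P(\lambda_0\ge n)\le Kn^{-1/2}$. Let $\mathcal B$ be the union of clusters containing a spin with $\lambda_i\ge n$. By the exchange rule, Hölder's inequality and (G1), $P(0\in\mathcal B)\le Kn^{-1/2+\epsilon}$. The mean rate of entering $\mathcal B$ obeys the same bound, because it equals $\langle\mathbf 1_{0\in\mathcal B}\sum_{j\notin\mathcal B}W_{0j}\rangle$ and involves only bonds between clusters. The mean stopping rate outside $\mathcal B$ is at most $Kn^{-1/2}$. Thus

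$$P(T\le t)\le K(1+t)\,n^{-1/2+\epsilon}.$$

In both cases, take $t$ to be a small multiple of $n\,n_*^{-1/2-\epsilon}$ in Eq. (19), and use Eq. (12). Bounded values of $n$ are covered by the term $-K$ in Eq. (18). ∎

## VI. Conclusions and outlook

The two MSD exponents of Ref. [1] have different characters. The time exponent describes a crossover. In the dilute limit its averaged form cannot fall below $5/6$, and at every concentration it approaches one as $1/t$. A law $t^{0.87}$ therefore cannot persist. The step exponent instead reflects a scaling regime with $\gamma=1/2$, whose range grows without bound under dilution.

These results have limits. We have not evaluated the constants $K$, so we give no crossover time in seconds. Theorems 1, 3 and 4 apply at $c=1.1\%$, whereas Theorem 2 concerns $c\to0$. For the unaveraged pointwise exponent we prove $3/4$, and whether $5/6$ holds there remains open. We have not treated the waiting-time exponent or relaxation by paramagnetic impurities. Equations (6) and (7) contain no unknown constants and can be tested directly in simulations of an enrichment series.

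## Appendix A: Geometric estimates

**(G1).** The number of spins in a unit ball has uniform exponential tails. So does $N_i$, by comparison with a branching process whose offspring are binomial with mean at most $1/2$. A ball of large radius $r$ is empty with probability at most $e^{-r^3/K}$. A union bound over a unit grid gives the claims on counts, voids and $N_i$. Bonds between clusters are longer than $r_0$, and $\sum_{w\in\mathbb Z^3}[w]^{k-6+\epsilon}$ converges for $k<3$ and small $\epsilon$. This gives the remaining claims.

**(G2).** Let $\hat{\mathbf z}$ be the field direction. By (G1), for some $r$ with $10\,r_{ij}\le r\le\zeta(\mathbf x_i)[r_{ij}]$, there is a spin within $r/10$ of $\mathbf x_i+r\hat{\mathbf z}$. Seen from either $i$ or $j$, it has $\sin\theta\le1/5$. Both rates are therefore at least $r^{-6}/K$.

**(G3).** For $w\in\mathbb Z^3$, let $\pi(w)$ be a nearest spin and $v(w)=u_{\pi(w)}$. By (G1) and (G2), neighboring grid points satisfy

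$$|v(w)-v(w')|^2\le\zeta(w)\big(\Gamma_{\pi(w)}(u)+\Gamma_{\pi(w')}(u)\big).$$

The same type of bound links each spin to its nearest grid point. Each spin $k$ equals $\pi(w)$ for at most $\zeta(\mathbf x_k)$ grid points.

Telescope $v$ along nearly straight grid paths from $a$ to $a'$ through a uniformly chosen point of $B_{2R}$. For $a,a'\in B_{2R}$, averaging gives

$$|v(a)-v(a')|\le K\sum_{w\in B_{KR}}\big([a-w]^{-2}+[a'-w]^{-2}\big)|\nabla v(w)| .$$

The first claim follows from Cauchy–Schwarz, since $\sum_w[w]^{-4}<\infty$.

If $v$ vanishes at infinity, averaging over rays gives instead $|v(a)|\le K\sum_w[a-w]^{-2}|\nabla v(w)|$. Sum over $A$ and apply Cauchy–Schwarz, using $\sum_w[w]^{-\epsilon}|\nabla v(w)|^2\le Z\sum_k\Gamma_k(u)$. The other factor is

$$\sum_{i,j\in A}\sum_w\frac{[w]^\epsilon}{[\mathbf x_i-w]^2[\mathbf x_j-w]^2}\le KR^\epsilon\sum_{i,j\in A}[r_{ij}]^{-1}\le ZR^\epsilon|A|^{5/3},$$

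where the last step uses the density bound in (G1).

**(G4).** Let $\varphi(\mathbf x)=[\mathbf x/R]^{-4}$ and $\Theta_i=\sum_j\varphi(\mathbf x_j-\mathbf x_i)$. Define $V_*=\sum_i\varphi(\mathbf x_i)V_i/\Theta_i$. The exchange rule gives $\langle V_*\rangle=\langle V_0\rangle$. By (G1), $\Theta_i/\varphi(\mathbf x_i)\le Zr^5R^{3+\epsilon}$ on $B_{rR}$.

**(G5).** Current enters $y$ either from outside $\mathcal C$ or from $U=\{i\in\mathcal C:u_i>u_y\}$. The set $U$ receives no current from the rest of $\mathcal C$. Its total outflow is thus at most its inflow from outside $\mathcal C$ plus $\sum_{i\in U}q_i$. This bounds the inflow to $y$, and the outflow from $y$ exceeds the inflow by at most $q_y$.

## Appendix B: The dilute limit

Let $A_t$ be the sum of $r_{ij}+N_j$ over all jumps $i\to j$ between different clusters up to time $t$. Then $\sup_{t'\le t}|\mathbf X_{t'}|\le N_0+A_t$.

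Put $J_k=\sum_{j\notin\mathcal C_0}W_{0j}(r_{0j}+N_j)^k$. By (G1), $J_k\le Z$ for $k<3$. Dynkin's formula, stationarity and Young's inequality give, for any truncation of $A_t$ at a finite level,

$$\frac d{dt}\langle A_t^{5/2}\rangle\le K\langle A_t^{5/2}\rangle+K\langle J_1^{5/2}+J_{5/2}\rangle .$$

By Grönwall's inequality, $\langle\sup_{t'\le t}|\mathbf X_{t'}|^{5/2}\rangle$ is bounded uniformly in $c$ for each $t$.

As $c\to0$, the spins converge in law to a unit Poisson process with an added point at the origin. Couple the configurations so that positions converge locally. The mean total rate of jumps longer than $R$ is $O(R^{-3})$, uniformly in $c$. The walk stopped on leaving a fixed ball is therefore a finite chain with convergent rates.

The moment bound makes the exit probability from a large ball uniformly small. So the limiting walk does not explode, and $\mathbf X_t$ converges in law. The same bound makes $|\mathbf X_t|^2$ uniformly integrable, and hence $M(t)\to m(t)$.

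Concavity gives $M(t)\le(1+t)M(1)$, so the Laplace transforms converge too. The limits are concave and smooth, so the derivatives converge, and with them the running exponents.

## References

[1] C. M. Selco, C. Bengs and A. Ajoy, arXiv:2607.22626 (2026).

[2] S. W. Haan and R. Zwanzig, J. Chem. Phys. **68**, 1879 (1978).

[3] C. R. Gochanour, H. C. Andersen and M. D. Fayer, J. Chem. Phys. **70**, 4254 (1979).

[4] B. E. Vugmeister, Phys. Status Solidi B **76**, 161 (1976); M. Goldman and J. F. Jacquinot, J. Physique **43**, 1049 (1982).

[5] F. S. Dzheparov, arXiv:1710.01669, and references therein.

[6] M. H. Ernst, J. Machta, J. R. Dorfman and H. van Beijeren, J. Stat. Phys. **34**, 477 (1984).

[7] A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[8] M. Biskup, X. Chen, T. Kumagai and J. Wang, arXiv:2004.01971.

[9] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011).

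[10] P. Dario, Ann. Appl. Probab. **31**, 377 (2021); A. Gloria and S. Qi, arXiv:2605.20115.

[11] X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, arXiv:2306.15855; A. Bou-Rabee and P. Dario, arXiv:2604.21143; X. Chen, C. Gu and J. Wang, arXiv:2604.21162.

[12] M. T. Barlow and J. Černý, Probab. Theory Relat. Fields **149**, 639 (2011).

[13] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[14] M. Pollak and T. H. Geballe, Phys. Rev. **122**, 1742 (1961).

[15] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (De Gruyter, 2012), Chap. 3.

[16] D. L. Burkholder, Ann. Probab. **1**, 19 (1973); E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory* (Princeton, 1970), Chap. IV.
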